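\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title[Logan's theorem and Marr's conjecture]{Logan's theorem and Marr's conjecture for isotropic band-pass channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logan proved that a signal on the line whose spectrum occupies less than one octave is determined by its zero crossings, apart from the zeros it shares with its Hilbert transform. In this paper we extend his theorem to compactly supported images on $\R^d$, $d\ge2$, seen through a ring-shaped channel. The Hilbert transform is replaced by a conjugate function built from Bessel functions of the second kind. We deduce Marr's conjecture for every radial wavelet of bandwidth less than one octave: the zero crossings at any sequence of scales tending to infinity determine each exponentially decaying image, of arbitrary sign, up to a constant factor. For the ideal ring filter of any width, finitely many scales suffice, and one coarse scale suffices if the image has nonzero mean. We also give a sharp bound for the ambiguity of periodic signals with spectrum in a ring.
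\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Two questions about the information carried by zero crossings motivate this paper. The first comes from signal analysis. Let $f$ and $g$ be real bounded functions on $\R$ with spectrum in $\{a\le|\xi|\le b\}$, where $0<a<b<2a$, and let $H$ be the Hilbert transform. Logan \cite{Lo} showed that if $f$ and $g$ have the same sign, then $f\,Hg=g\,Hf$. Thus $f$ and $g$ can differ only through \emph{free zeros}, the complex zeros which a function shares with its Hilbert transform. If all their free zeros are real and simple, then $g=cf$.

Marr, Ullman and Poggio \cite{MUP} proposed, on the strength of this theorem, that an image is represented by the zero crossings of the outputs of a family of band-pass channels. For oriented channels Logan's theorem can be used along scan lines \cite{MUP,RZ}. The channels of Marr's theory \cite{Ma}, however, are isotropic. The spectrum of an isotropic band-pass channel is a ring, whose projection on a line has no gap, so the theorem does not apply. To our knowledge no counterpart of it for such channels has been found. The closest result is that of Curtis, Shitz and Oppenheim \cite{CSO}, who proved uniqueness for band-limited functions of two variables under irreducibility hypotheses.

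The second question is whether the proposed representation is complete. Given a wavelet $\psi$, put $\psi_\sigma(x):=\sigma^{-d}\psi(x/\sigma)$. \emph{Marr's conjecture for $\psi$} asserts that a rapidly decaying function $u$ is determined, up to a constant factor, by the zero sets of $\psi_{\sigma_j}*u$ for any sequence $\sigma_j\to\infty$. Most work concerns the Laplacian of the Gaussian; see \cite{YP,HM}, and \cite{Me} for a counterexample without decay. Allen and Kon \cite{AK} asked which wavelets have this property, and showed that a genericity condition on the zeros of all derivatives of $\psi$ is sufficient. They verified it for the second derivative of the Gaussian on the line. Their result in dimension $d\ge2$ is conditional.

Our aim is to answer both questions for all isotropic channels in Logan's range $b<2a$. Throughout, $d\ge2$ and $\nu:=d/2-1$. We write $J_\nu$ and $Y_\nu$ for the Bessel functions of the first and second kind, and use one letter for a radial function and its profile.

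\begin{defn}
Let $0<a<b<\infty$. A \emph{channel with band $[a,b]$} is a function
\[
\psi(x):=\int (k|x|)^{-\nu}J_\nu(k|x|)\,d\mu(k),\qquad x\in\R^d,
\]
where $\mu$ is a finite real measure whose support has minimum $a$ and maximum $b$. The \emph{conjugate channel} $\wt\psi$ is obtained by replacing $J_\nu$ with $Y_\nu$.
\end{defn}

Every nonzero real radial function in $L^1$ or $L^2$ with spectrum in a ring is a channel.

\begin{defn}
An \emph{image} is a finite sum $u=\sum_\alpha\pa^\alpha m_\alpha$, where the $m_\alpha$ are real measures with $\int e^{\gamma|y|}\,d|m_\alpha|(y)<\infty$ for some $\gamma>0$. The set $\cC(f)$ of \emph{zero crossings} of a real continuous function $f$ consists of the points in every neighbourhood of which $f$ takes both signs.
\end{defn}

Images include all real compactly supported distributions and all real exponentially decaying functions. If $u$ is an image, then $f=\psi*u$ is bounded and has spectrum in $\{a\le|\xi|\le b\}$. It is therefore entire, with $|f(z)|\le Ce^{b|\im z|}$.

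Suppose that $u$ is supported in $\{|y|\le R\}$. Write $z^2:=z_1^2+\dots+z_d^2$ and
\[
\Omega_R:=\{z\in\C^d:\ (z-y)^2\notin(-\infty,0]\ \text{ for all }y\in\R^d,\ |y|\le R\}.
\]
This open set meets $\R^d$ in $\{|x|>R\}$. Together with $x+i\eta$ it contains $x+it\eta$ for $0\le t\le1$, so it is connected.

\begin{defn}
The \emph{conjugate function} of $f=\psi*u$ is the holomorphic function
\[
\wt f(z):=\big\langle u(y),\,\wt\psi\big(\sqrt{(z-y)^2}\,\big)\big\rangle,\qquad z\in\Omega_R .
\]
An irreducible component $X$ of the zero set of $f\not\equiv0$ in $\C^d$ is \emph{free} if $\wt f$ vanishes on $X\cap\Omega_R$ (which may be empty). It is \emph{real and simple} if it contains a real point at which $\nabla f\ne0$.
\end{defn}

For $d=1$ the same formula gives $\wt f(x)=\operatorname{sgn}(x)Hf(x)$ when $|x|>R$. Our first main result is Logan's theorem for a ring.

\begin{thm}\label{thm:logan}
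Let $\psi$ be a channel with $b<2a$. Let $u,v$ be images supported in $\{|y|\le R\}$, and assume that neither $f:=\psi*u$ nor $g:=\psi*v$ is identically zero.

{\rm(i)} If $g$ vanishes on $\cC(f)$, then
\begin{equation}\label{key}
f\,\wt g=g\,\wt f\qquad\text{in }\Omega_R.
\end{equation}

{\rm(ii)} If $\cC(f)=\cC(g)$ and all free components of $f$ and of $g$ are real and simple, then $g=cf$ for some $c\in\R$. If in addition $\mu$ has infinite support, then $v=cu$.
\end{thm}

Our second main result is Marr's conjecture for these channels. It has no hypothesis on free zeros, on irreducibility, or on the sign of the image.

\begin{thm}\label{thm:marr}
Let $\psi$ be a channel with $b<2a$, let $\sigma_j\to\infty$, and let $u\ne0$ and $v$ be images. If $\psi_{\sigma_j}*v$ vanishes on $\cC(\psi_{\sigma_j}*u)$ for every $j$, then $v=cu$ for some $c\in\R$. In particular, the zero sets of the functions $\psi_{\sigma_j}*u$ determine $u$ up to a constant factor.
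\end{thm}

As an application we treat the \emph{ideal channel}, whose Fourier transform is a positive multiple of the indicator function of $\{a\le|\xi|\le b\}$. Here the width is arbitrary, so the isotropic Shannon wavelet ($b=2a$) is included.

\begin{thm}\label{thm:ideal}
Let $\psi$ be an ideal channel, $0<a<b<\infty$, and let $u\ne0$ be an image.

{\rm(i)} For every sequence $\sigma_j\to\infty$ there is $N$ such that any image $v$ for which $\psi_{\sigma_j}*v$ vanishes on $\cC(\psi_{\sigma_j}*u)$, $1\le j\le N$, is a multiple of $u$.

{\rm(ii)} If $\langle u,1\rangle\ne0$, then any one sufficiently large scale $\sigma$ has this property. If $u\ge0$ is supported in a ball of radius $R$, it is enough that $\sigma\ge C(d,a,b)R$.
\end{thm}

Our conjugate function is not defined for periodic images, and these behave differently. For trigonometric polynomials on the line, Logan's identity implies that two signals with the same sign in a band with $b<2a$ have a greatest common divisor in that band. This fails for every ring, and the next theorem gives a substitute.

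\begin{thm}\label{thm:per}
Let $f,g$ be nonzero real trigonometric polynomials with a common period lattice and with spectrum in $\{a\le|\xi|\le b\}$, where $0<a\le b$. If $fg\ge0$, then $f=AP$ and $g=AQ$, where $A$ is a suitably normalized greatest common divisor and $P,Q\ge0$ have spectrum in $\{|\xi|\le\sqrt{b^2-a^2}\}$. This radius is sharp. For every $b>a$ there are examples in which $A$ has nonzero mean.
\end{thm}

In Section \ref{sec:ex} we show that isotropy cannot be dropped from Theorem \ref{thm:marr}. We also show that in $\R^3$ the theorem fails for a channel with $b=2a$, and for integrable channels with $b/a$ arbitrarily close to $3$. We do not decide the case of general integrable channels with $2\le b/a\le3$. The Laplacian of the Gaussian is not band-limited and is not covered by our results.

The paper is arranged as follows. Section 2 contains the estimates for $\psi$ and $\wt\psi$. In Section 3 we prove Theorem \ref{thm:logan}. The point is that on a half-line $f+i\wt f$ obeys the bounds of a function with spectrum in $[a,b]$, although $f$ need not have a spectral gap on any line. In Section 4 we apply \eqref{key} to the derivatives of $\psi$, verify the genericity condition of \cite{AK}, and prove Theorem \ref{thm:marr}. Section 5 contains the remaining proofs and the examples.

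The letter $C$ stands for positive constants whose value may change at each occurrence. We write $\zeta=s+it$ for a complex variable and $\omega$ for a unit vector in $\R^d$. For Bessel functions we refer to \cite{Wa}, and for functions of exponential type to \cite{Bo}.

\section{Estimates for a channel and its conjugate}

In this section $\psi$ is any channel. We put
\[
\Psi(\zeta):=\psi(\zeta)+i\wt\psi(\zeta)=\int(k\zeta)^{-\nu}H^{(1)}_\nu(k\zeta)\,d\mu(k),\qquad\zeta\in\C\setminus(-\infty,0].
\]

\subsection{Upper bounds along a ray}

\begin{lem}\label{lem:upper}
Let $u$ be an image supported in $\{|y|\le R\}$ and let $f=\psi*u$. There is $R_1>R$, depending only on $R$, such that $F(r):=f(r\omega)+i\wt f(r\omega)$ extends holomorphically to a neighbourhood of $\{s\ge R_1\}$, and
\begin{equation}\label{upper}
|F(s+it)|\le C\max\{e^{-at},e^{-bt}\},\qquad s\ge R_1.
\end{equation}
\end{lem}

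\begin{proof}
We have $|H^{(1)}_\nu(z)|\le Ce^{-\im z}$ for $\re z\ge a$. Hence $\Psi$ satisfies the bound in \eqref{upper} for $s\ge1$, and by Cauchy's estimates so does each of its derivatives for $s\ge2$. For large $|\zeta|$ and $|y|\le R+1$ let
\[
\varrho(\zeta,y):=\zeta\big(1-2\omega\cdot y/\zeta+|y|^2/\zeta^2\big)^{1/2}.
\]
Then $\varrho-\zeta$ and each of its $y$-derivatives are bounded, and $\varrho(r,y)=|r\omega-y|$ for large $r>0$. The required extension is $\langle u,\Psi(\varrho(\zeta,\cdot))\rangle$.
\end{proof}

\subsection{The two edges of the band}

In the upper half-plane, $\Psi$ is governed by the inner edge of the band and $\psi$ by the outer edge. No regularity of $\mu$ is needed for this.

\begin{lem}\label{lem:edge}
There are points $\zeta_l\to\infty$ in the upper half-plane, at which $\Psi\psi\neq0$, such that for every $m\ge0$,
\[
\frac{\Psi^{(m)}(\zeta_l)}{\Psi(\zeta_l)}\to(ia)^m,\qquad \frac{\psi^{(m)}(\zeta_l)}{\psi(\zeta_l)}\to(-ib)^m .
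\]
\end{lem}

\begin{proof}
Poisson's integrals for the modified Bessel functions give, for $\re w>0$,
\[
\Psi(iw)=c_1\int_a^\infty e^{-w\tau}m_1(\tau)\,d\tau,\qquad \psi(iw)=c_2\int_{-b}^b e^{-w\tau}m_2(\tau)\,d\tau,
\]
where $c_1c_2\ne0$ and
\[
m_1(\tau):=\int_{k<\tau}(\tau^2-k^2)^{\nu-\frac12}\frac{d\mu(k)}{k^{2\nu}},\qquad
m_2(\tau):=\int_{k>|\tau|}(k^2-\tau^2)^{\nu-\frac12}\frac{d\mu(k)}{k^{2\nu}}.
\]
In the variable $\tau^2$ these are fractional integrals of order $\nu+\frac12>0$. By uniqueness for Abel's equation, $a$ belongs to the support of $m_1$ and $-b$ to that of $m_2$. Thus
\[
E_1(w):=e^{aw}\Psi(i+iw),\qquad E_2(w):=e^{-bw}\psi(i+iw)
\]
are Laplace transforms of functions in $L^1(0,\infty)$ whose supports contain $0$.

Let $E$ be either of them. It is bounded for $\re w>0$, so it has a canonical factorization $E=cBe^{-\alpha w-V}$; see \cite[Chapter II]{Ga}. Here $B$ is a Blaschke product, $\alpha\ge0$, $\re V\ge0$, and
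\[
V'(w)=-\int_\R\frac{d\rho(y)}{(w-iy)^2},\qquad \rho\ge0,\qquad\int_\R\frac{d\rho(y)}{1+y^2}<\infty .
\]
Since $|E(w)|\le Ce^{-\alpha\re w}$, the Paley--Wiener theorem forces $\alpha=0$. Let $D_l:=\{|w-l|<l/2\}$. By dominated convergence, $V^{(m)}\to0$ uniformly on $D_l$ as $l\to\infty$, for every $m\ge1$.

Let $w_n$ be the zeros of $E_1E_2$ in $\re w>0$, repeated according to multiplicity, and put
\[
S(w):=\sum_n\Big|\frac1{w-w_n}-\frac1{w+\bar w_n}\Big|=\sum_n\frac{2\re w_n}{|w-w_n|\,|w+\bar w_n|}.
\]
On $D_l$ we have $|w+\bar w_n|^{-1}\le C(l+|w_n|)^{-1}$, and the mean of $|w-w_n|^{-1}$ over $D_l$ has the same bound. So the mean of $S$ over $D_l$ is at most $C\sum_n\re w_n\,(l+|w_n|)^{-2}$, which tends to $0$ by the Blaschke condition. Choose $z_l\in D_l$ with $S(z_l)\to0$. Since $|z_l+\bar w_n|^{-1}\le2/l$, we obtain, for $m\ge1$,
\begin{align*}
|(\log B)^{(m)}(z_l)|&\le(m-1)!\sum_n\big|(z_l-w_n)^{-m}-(z_l+\bar w_n)^{-m}\big|\\
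&\le m!\,S(z_l)\big(S(z_l)+2/l\big)^{m-1}\to0 .
\end{align*}
Hence all derivatives of positive order of $\log E_1$ and $\log E_2$ tend to $0$ along $z_l$. At $\zeta_l:=i+iz_l$ we therefore have $(\log\Psi)'\to ia$ and $(\log\psi)'\to-ib$, while the higher derivatives of both logarithms tend to $0$. The lemma follows.
\end{proof}

\subsection{Derivatives of a radial function}

Let $\cD:=\zeta^{-1}d/d\zeta$. For a polynomial $p$, homogeneous of degree $n$, and a smooth radial function $\Phi$ on $\R^d\setminus\{0\}$, Hobson's formula \cite{Ho} reads
\begin{equation}\label{hobson}
p(\pa)\Phi(x)=\sum_{j=0}^n\frac{\Delta^jp(x)}{2^jj!}\,(\cD^{n-j}\Phi)(|x|).
\end{equation}
Thus $p(\pa)\Phi(r\omega)=L_c\Phi(r)$ with $c_j=\Delta^jp(\omega)/(2^jj!)$, where for $c\in\R^{n+1}$ we set
\[
L_c\Phi(\zeta):=\sum_{j=0}^nc_j\,\zeta^{n-2j}\,\cD^{n-j}\Phi(\zeta).
\]

\begin{lem}\label{lem:L}
Let $c\ne0$, and let $j$ be the least index with $c_j\ne0$. Then
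\[
\zeta_l^{\,j}\,\frac{L_c\Psi(\zeta_l)}{\Psi(\zeta_l)}\to c_j(ia)^{n-j},\qquad
\zeta_l^{\,j}\,\frac{L_c\psi(\zeta_l)}{\psi(\zeta_l)}\to c_j(-ib)^{n-j}.
\]
In particular, $L_c\psi$ does not vanish identically on $(0,\infty)$.
\end{lem}

\begin{proof}
The difference $\zeta^m\cD^m\Phi-\Phi^{(m)}$ is a linear combination of the functions $\zeta^{-k}\Phi^{(m-k)}$, $1\le k\le m$. The limits now follow from Lemma \ref{lem:edge}, and the last assertion follows by analytic continuation.
\end{proof}

\subsection{Coarse scales}

The Fourier transform of an image is real analytic, so an image $u\ne0$ has a nonzero moment. Let $n$ be the least order of such a moment. We call
\[
p_u(\xi):=\frac{(-1)^n}{n!}\big\langle u(y),(y\cdot\xi)^n\big\rangle
\]
the \emph{leading polynomial} of $u$, and write
\[
W_\sigma u(x):=\sigma^d(\psi_\sigma*u)(\sigma x)=\big\langle u(y),\psi(x-y/\sigma)\big\rangle .
\]
The next lemma gives the first term of the moment expansion used in \cite{AK}. Its hypothesis always holds with $\kappa=0$.

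\begin{lem}\label{lem:mom}
Suppose that $\psi$ and all its derivatives are $O((1+|x|)^{-\kappa})$, where $\kappa\ge0$. Then, for $\sigma\ge1$,
\[
|\sigma^nW_\sigma u(x)-p_u(\pa)\psi(x)|\le C\sigma^{-1}(1+|x|)^{-\kappa}.
\]
One constant $C$ serves for all probability measures $u$ on the unit ball.
\end{lem}

\begin{proof}
Subtract from $y\mapsto\psi(x-y/\sigma)$ its Taylor polynomial of degree $n$ at $0$. The remainder and each of its $y$-derivatives are bounded by $C\sigma^{-n-1}(1+|y|)^{n+1+\kappa}(1+|x|)^{-\kappa}$. Now pair with $u$.
\end{proof}

\section{Proof of first main result: Theorem \ref{thm:logan}}

For a set $\Lambda\subset(0,\infty)$ with finitely many points in each bounded interval, put
\[
\ell(r):=\sum_{\lambda\in\Lambda,\ \lambda\le r}\frac1\lambda,\qquad \dens\Lambda:=\limsup_{r\to\infty}\frac{\pi\,\ell(r)}{\log r}.
\]
The positive zeros of $\sin ar$ have density $a$. The density is not affected by a translation or by the removal of finitely many points.

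\begin{lem}\label{lem:carleman}
Let $D\not\equiv0$ be holomorphic near $\{s\ge0\}$ and satisfy $|D(s+it)|\le Ce^{\tau|t|}$ there, with $\tau\ge0$. If $D$ vanishes on $\Lambda$, then $\dens\Lambda\le\tau$.
\end{lem}

\begin{proof}
Carleman's formula \cite[Chapter 1]{Bo} gives
\[
\sum_{\lambda\in\Lambda,\ \lambda<T}\Big(\frac1\lambda-\frac\lambda{T^2}\Big)\le\frac\tau\pi\log T+C
\]
for large $T$. With $T=Mr$ and $M>1$, the left side is at least $(1-M^{-2})\ell(r)$. Let $r\to\infty$ and then $M\to\infty$.
\end{proof}

The next lemma is a variant of P\'olya's theorem on sign changes \cite{Po}; compare \cite{EN} for functions with a spectral gap. The auxiliary function in its proof is due to Fuchs \cite{Fu}.

\begin{lem}\label{lem:polya}
Let $F$ be holomorphic near $\{s\ge0\}$, with $|F(s+it)|\le Ce^{-at}$ for $s,t\ge0$. Suppose that $\re F\not\equiv0$ on $(0,\infty)$, and let $\Lambda$ be the set of its sign changes there. Then $\dens\Lambda\ge a$.
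\end{lem}

\begin{proof}
Suppose that $\dens\Lambda<\tau<\tau'<a$. Then $\ell(r)\le\frac\tau\pi\log(1+r)+C$ for all $r>0$. In particular $\sum\lambda^{-2}<\infty$, and the product
\[
\Pi(\zeta):=\prod_{\lambda\in\Lambda}\frac{\lambda-\zeta}{\lambda+\zeta}\,e^{2\zeta/\lambda}
\]
is holomorphic near $\{s\ge0\}$. Let $s\ge0$ and $r=|\zeta|\ge1$. From
\[
\Big|\frac{\lambda-\zeta}{\lambda+\zeta}\Big|^2=1-\frac{4\lambda s}{|\lambda+\zeta|^2}\le\exp\Big(-\frac{4\lambda s}{(\lambda+r)^2}\Big)
\]
we obtain
\begin{align*}
\log|\Pi(\zeta)|&\le2s\sum_{\lambda\in\Lambda}\frac1\lambda\Big(1-\frac{\lambda^2}{(\lambda+r)^2}\Big)
=2s\int_0^\infty\ell(ry)\,\frac{2y\,dy}{(1+y)^3}\\
&\le\frac{2\tau}\pi\,s\log r+Cs .
\end{align*}
By Stirling's formula,
\[
\log|\Gamma(1+2\tau'\zeta/\pi)|\ge\frac{2\tau'}\pi\,s\log r-\tau'|t|-Cs-C .
\]
So $K(\zeta):=\Pi(\zeta)/\Gamma(1+2\tau'\zeta/\pi)$ satisfies
\[
\log|K(\zeta)|\le\tau'|t|-\frac{2(\tau'-\tau)}\pi\,s\log r+Cs+C .
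\]
For each $M>0$ the function $F(\zeta)K(\zeta)e^{M\zeta}$ therefore decays exponentially in the closed first quadrant, and Cauchy's theorem gives
\[
\int_0^\infty F(s)K(s)e^{Ms}\,ds=i\int_0^\infty F(it)K(it)e^{iMt}\,dt .
\]
The right side is bounded in $M$. On $(0,\infty)$, however, $K$ is real and changes sign exactly on $\Lambda$. Hence $K\re F$ has constant sign and is not identically zero. The real part of the left side is then unbounded as $M\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logan}]
{\bf Step 1: the identity on one ray.} In this step $b/a$ is arbitrary. Assume that $g=0$ on $\cC(f)$, and that the sign changes of $r\mapsto f(r\omega)$ have density greater than $b-a$. Let $F,G$ be the functions given by Lemma \ref{lem:upper} for $u,v$. Following Logan, we form
\[
D(\zeta):=F(\zeta)\overline{G(\bar\zeta)}-\overline{F(\bar\zeta)}\,G(\zeta).
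\]
By \eqref{upper}, $|D(s+it)|\le Ce^{(b-a)|t|}$ for $s\ge R_1$. For real $r\ge R_1$ we have $D(r)=2i(g\wt f-f\wt g)(r\omega)$, which vanishes at every sign change of $f(r\omega)$. Lemma \ref{lem:carleman}, applied to $D(\cdot+R_1)$, shows that $D\equiv0$. Thus $f\wt g=g\wt f$ at $r\omega$ for all $r\ge R_1$.

\smallskip
{\bf Step 2: proof of (i).} For a dense set of directions $\omega$, the analytic function $r\mapsto f(r\omega)$ is not identically zero. By Lemma \ref{lem:polya}, applied to $F(\cdot+R_1)$, its sign changes have density at least $a>b-a$. By Step 1 and continuity, \eqref{key} holds for real $|x|\ge R_1$. Since $\Omega_R$ is connected, it holds in $\Omega_R$.

\smallskip
{\bf Step 3: proof of (ii).} Let $X$ be an irreducible component of $\{f=0\}$. If $X$ is not free, then $g/f=\wt g/\wt f$ is holomorphic near some point of $X$. So $g$ vanishes along $X$ to at least the same order as $f$. If $X$ is real and simple, then $f$ vanishes to order one along $X$, and $X$ contains a piece of real hypersurface consisting of zero crossings. Then $g$ vanishes on this piece, and hence on $X$.

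It follows that $h:=g/f$ is entire. By symmetry it has no zeros. On a line $\C\omega$ where $f\not\equiv0$, Hadamard's theorem gives $h(\zeta\omega)=h(0)e^{\gamma\zeta}$, and $\gamma$ is real. If $\gamma\ne0$, then $f=g/h$ decays exponentially on a half-line. This is impossible for a nonzero function of exponential type which is bounded on $\R$, because its logarithmic integral converges. Hence $h$ is a constant $c$.

Finally, the Fourier transform of $v-cu$ vanishes on each sphere whose radius lies in the support of $\mu$. If that support is infinite, then $v=cu$ by analyticity.
\end{proof}

\section{Proof of second main result: Theorem \ref{thm:marr}}

\begin{prop}\label{prop:gen}
Let $\psi$ be any channel, and let $p,q$ be nonzero real homogeneous polynomials. Assume that

{\rm(a)} $q(\pa)\psi$ vanishes on $\cC(p(\pa)\psi)$;

{\rm(b)} $p(\pa)\psi\cdot q(\pa)\wt\psi=q(\pa)\psi\cdot p(\pa)\wt\psi$ for all large $|x|$.

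\noindent Then $q$ is a constant multiple of $p$.
\end{prop}

If $b<2a$, then (a) implies (b), by Theorem \ref{thm:logan}(i) for the images $p(\pa)\delta$ and $q(\pa)\delta$. In this case the proposition says that $\psi$ satisfies the genericity condition of \cite{AK}.

\begin{proof}
Let $n=\deg p$ and $m=\deg q$. Let $j_p(\omega)$ be the least $j$ with $\Delta^jp(\omega)\ne0$, with $j_p(\omega)=\infty$ if there is none. Define $j_q(\omega)$ in the same way.

\smallskip
{\bf Step 1: $m=n$.} Condition (b) is equivalent to
\[
p(\pa)\psi\cdot q(\pa)\Psi=q(\pa)\psi\cdot p(\pa)\Psi .
\]
Restrict this to the ray through $\omega$ by means of \eqref{hobson}, and continue it analytically in the radial variable to the upper half-plane. Suppose that $j=j_p(\omega)$ and $k=j_q(\omega)$ are finite. Multiply by $\zeta^{j+k}/(\psi\Psi)$ and let $\zeta=\zeta_l\to\infty$. Lemma \ref{lem:L} gives
\[
(-ib)^{n-j}(ia)^{m-k}=(-ib)^{m-k}(ia)^{n-j}.
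\]
Since $a\ne b$, we conclude that
\begin{equation}\label{index}
n-j_p(\omega)=m-j_q(\omega)\qquad\text{whenever both sides are finite.}
\end{equation}
Taking $\omega$ with $p(\omega)q(\omega)\ne0$, we get $m=n$.

\smallskip
{\bf Step 2: $p\,\Delta^jq=q\,\Delta^jp$ for every $j$.} Fix $\omega$ with $p(\omega)\ne0$, and put $q':=p(\omega)q-q(\omega)p$. This polynomial is zero or homogeneous of degree $n$. The pair $p,q'$ satisfies (b), which is all that was used for \eqref{index}. Since $j_p(\omega)=0$ and $j_{q'}(\omega)\ge1$, we must have $j_{q'}(\omega)=\infty$. This is the asserted identity at $\omega$. It extends to $\R^d$ by homogeneity and continuity.

\smallskip
{\bf Step 3: $q/p$ is constant.} Suppose not, and write $q/p=q_1/p_1$, where $p_1,q_1$ are coprime real homogeneous polynomials of the same degree $e\ge1$. By Step 2 there are real homogeneous polynomials $h_j$ with
\[
\Delta^jp=p_1h_j,\qquad \Delta^jq=q_1h_j .
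\]
By \eqref{hobson},
\begin{equation}\label{factor}
p(\pa)\psi=p_1\Sigma,\qquad q(\pa)\psi=q_1\Sigma,\qquad\text{where }\ \Sigma:=\sum_{j=0}^n\frac{h_j}{2^jj!}\,\cD^{n-j}\psi .
\end{equation}
Let $k$ be the largest index with $\Delta^kp\not\equiv0$. Then $Y:=p_1h_k$ is a nonzero homogeneous harmonic polynomial.

We recall an observation of Brelot and Choquet \cite{BC}: $Y$ has no nonconstant factor $P\ge0$. Indeed, if $Y=PQ$, then $YQ=PQ^2$ has positive integral over the unit sphere, whereas $Y$ is orthogonal there to all polynomials of lower degree. It follows that $p_1$ takes both signs and that $Y$ has no repeated factor. In particular $p_1$ is coprime to $q_1h_k$.

The common real zeros of $p_1$ and $q_1h_k$ thus form an algebraic set of dimension at most $d-2$. Its complement $U$ is connected. The closures of $\{p_1>0\}$ and $\{p_1<0\}$ cover $U$ and both meet it, so they have a common point in $U$. This point belongs to $\cC(p_1)$, and $q_1h_k$ does not vanish there. It is not the origin, because $q_1(0)=0$, so by homogeneity we may take it to be a unit vector $\omega$.

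Now $\Sigma(r\omega)=r^{-e}L_c\psi(r)$ with $c_j=h_j(\omega)/(2^jj!)$ and $c_k\ne0$. By Lemma \ref{lem:L} there is $r>0$ with $\Sigma(r\omega)\ne0$. By \eqref{factor}, $r\omega$ is a zero crossing of $p(\pa)\psi$ at which $q(\pa)\psi\ne0$. This contradicts (a).
\end{proof}

The passage from this proposition to uniqueness is due to Allen and Kon \cite[Theorem 1]{AK}. We include a proof for our class of images. Given $u\ne0$, let $\cV_\sigma$ be the space of all images $v$ such that $W_\sigma v$ vanishes on $\cC(W_\sigma u)$. It contains $u$.

\begin{proof}[Proof of Theorem \ref{thm:marr}]
We must show that $\cV:=\bigcap_j\cV_{\sigma_j}$ equals $\R u$. Let $0\ne v\in\cV$, and let $B$ be a closed ball centred at a point of $\cC(p_u(\pa)\psi)$. By Lemma \ref{lem:mom}, for large $j$ the analytic function $W_{\sigma_j}u$ takes both signs in $B$. It therefore has a zero crossing in $B$, and $W_{\sigma_j}v$ vanishes there. By Lemma \ref{lem:mom} for $v$, the function $p_v(\pa)\psi$ has a zero in $B$.

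Since $B$ is arbitrarily small, the pair $p_u,p_v$ satisfies (a), and hence also (b). Proposition \ref{prop:gen} gives $p_v=cp_u$. The image $v-cu$ belongs to $\cV$, and its moments of order at most $\deg p_u$ vanish. If it were nonzero, its leading polynomial would have degree greater than $\deg p_u$. By what we have just proved, that polynomial would also be a constant multiple of $p_u$. Hence $v=cu$.
\end{proof}

Note that this proof uses $b<2a$ only through the implication (a)$\Rightarrow$(b).

\section{Applications and examples: proofs of Theorems \ref{thm:ideal} and \ref{thm:per}}

\subsection{The ideal channel}

We may take $d\mu=k^{d-1}dk$ on $[a,b]$. Then
\[
\psi(r)=r^{-d}\big(\chi(br)-\chi(ar)\big),\qquad \chi(r):=r^{\nu+1}J_{\nu+1}(r).
\]
Put $\kappa:=(d+1)/2$. By the asymptotics of the Bessel functions, $\psi$ and all its derivatives are $O((1+|x|)^{-\kappa})$. Moreover, if $p$ is homogeneous of degree $n$, then \eqref{hobson} gives, uniformly in $\omega$ as $r\to\infty$,
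\begin{equation}\label{far}
\begin{split}
\sqrt{\pi/2}\;r^{\kappa}\,p(\pa)\psi(r\omega)=p(\omega)\big[&b^{n+\kappa-1}\cos(br-\theta)\\
&-a^{n+\kappa-1}\cos(ar-\theta)\big]+O(1/r),
\end{split}
\end{equation}
where $\theta:=(\kappa-n)\pi/2$. The first term in the bracket has the larger amplitude, since $\kappa>1$.

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
(i) If $p(\omega)\ne0$, then \eqref{far} shows that $p(\pa)\psi(r\omega)$ alternates in sign at the large solutions of $br-\theta\in\pi\mathbb Z$. Its sign changes therefore have density at least $b>b-a$. By Step 1 of Section 3 and continuity in $\omega$, (a) implies (b) for this channel. Hence $\bigcap_j\cV_{\sigma_j}=\R u$. It remains to show that $\cV_\sigma$ has finite dimension for large $\sigma$, for then the finite intersections stabilize.

Let $U$ be a nonempty open subset of the sphere on which $|p_u|$ is bounded away from zero. Apply \eqref{far} and Lemma \ref{lem:mom} in the directions $\pm\omega$. We find an integer $M$ such that, for large $\sigma$, all $\omega\in U$ and all $T>0$, the function $r\mapsto W_\sigma u(r\omega)$ has at least $2bT/\pi-M$ sign changes with $0<|r|\le T$.

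Let $v\in\cV_\sigma$, and suppose that the derivatives of $W_\sigma v$ of order at most $M$ vanish at $0$. For $\omega\in U$ the entire function $w(\zeta):=W_\sigma v(\zeta\omega)$ has at least $2bT/\pi+1$ zeros in $|\zeta|\le T$, and $|w(s+it)|\le Ce^{b|t|}$. If $w\not\equiv0$, Jensen's formula gives
\[
\frac{2b}\pi T+\log T\le\frac{2b}\pi T+C
\]
for all large $T$, which is false. So $W_\sigma v$ vanishes on an open cone, and hence everywhere. Then $\hat v$ vanishes on a ring, and $v=0$. Thus $\dim\cV_\sigma\le\binom{M+d}{d}$.

\smallskip
(ii) We may assume that $p_u=\langle u,1\rangle=1$. Let $t_1<t_2<\cdots$ be the positive zeros of $J_\nu$, so that $t_m=\big(m+\frac{d-3}4\big)\pi+o(1)$. We have $\chi'(t_m)=0$ and $(-1)^{m-1}\chi(t_m)>0$. The equation $\chi''=\frac{d-1}r\chi'-\chi$ shows that $\chi^2+\chi'^2$ is strictly increasing, whence $|\chi(at_m/b)|<|\chi(t_m)|$. Together with \eqref{far} this yields $c_0>0$ such that
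\[
(-1)^{m-1}\psi(t_m/b)\ge c_0m^{-\kappa},\qquad m\ge1 .
\]
By the bound on $\psi'$, the same inequality with $c_0/2$ holds at $r_m:=(t_m-\epsilon)/b$, for a small fixed $\epsilon>0$. Also $\psi(0)>0$.

By Lemma \ref{lem:mom}, for all large $\sigma$ the function $W_\sigma u$ is positive at $0$ and has sign $(-1)^{m-1}$ on $\{|x|=r_m\}$ for every $m$. If $u\ge0$ is supported in a ball of radius $R$, which we may centre at $0$, then by scaling this holds for $\sigma\ge C(d,a,b)R$.

Fix such a $\sigma$, and let $v\in\cV_\sigma$. Choose $c$ with $W_\sigma(v-cu)(0)=0$, and put $w(\zeta):=W_\sigma(v-cu)(\zeta\omega)$. This function vanishes at $0$ and at a point of each interval $\pm(r_m,r_{m+1})$. For large $m$ we have $r_{m+1}\le\pi(m+\gamma)/b$ with a fixed $\gamma\in(0,\kappa/2)$. Furthermore $|w|\le C(1+|\zeta|)^{-\kappa}e^{b|t|}$: this holds on $\R$, and it extends to $\C$ by the Phragm\'en--Lindel\"of principle. If $w\not\equiv0$, Jensen's formula gives
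\[
\log T+2\sum_{m\ge1}\log^+\frac{bT}{\pi(m+\gamma)}\le\frac{2b}\pi T-\kappa\log T+C
\]
for large $T$. By Stirling's formula the left side is $\frac{2b}\pi T-2\gamma\log T+O(1)$. This contradicts $2\gamma<\kappa$. So $w\equiv0$ for every $\omega$, and $v=cu$.
\end{proof}

\subsection{Periodic signals}

\begin{proof}[Proof of Theorem \ref{thm:per}]
Regard $f$ and $g$ as Laurent polynomials, and let $A_0$ be a greatest common divisor. The conjugate function $\overline{A_0}$ is another one, so $\overline{A_0}=e^{i(\vartheta+\xi_0\cdot x)}A_0$ for some real $\vartheta$ and some frequency $\xi_0$. Hence $A:=e^{i(\vartheta+\xi_0\cdot x)/2}A_0$, $P:=f/A$ and $Q:=g/A$ are real trigonometric polynomials, possibly with doubled periods.

We have $PQ\ge0$, and the common real zeros of $P$ and $Q$ form a set of dimension at most $d-2$. Its complement is connected, and $P+Q$ does not vanish there. After changing the sign of $A$ if necessary, we get $P,Q\ge0$.

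The mean of $fA=A^2P$ is positive, so $A$ has a frequency $\xi$ with $|\xi|\ge a$. If $\eta$ is a frequency of $P$, then so is $-\eta$. The Newton polytope of a product is the sum of those of its factors. Therefore $|\xi\pm\eta|\le b$, and the parallelogram law gives $|\eta|^2\le b^2-a^2$. The same argument applies to $Q$. Equality is attained by
\[
f=\big(2+\cos(\sqrt{b^2-a^2}\,x_2)\big)\cos ax_1,\qquad g=\cos ax_1 .
\]

For the last assertion take $P=\cosh1+\cos x_1$, $Q=\cosh1+\cos x_2$ and
\[
A(x)=\sum_{k\in\mathbb Z^d,\ |k|\le N}(-1)^{k_1+k_2}\cosh k_1\cosh k_2\;e^{ik\cdot x}.
\]
Then $P$ and $Q$ are positive and coprime, and $A$ is real with mean $1$. Since $\cosh(m+1)+\cosh(m-1)=2\cosh1\cosh m$, both $AP$ and $AQ$ have spectrum in $\{N-1\le|k|\le N+1\}$. Choose $N>1$ with $(N+1)/(N-1)\le b/a$ and dilate.
\end{proof}

\subsection{The hypotheses of Theorem \ref{thm:marr}}\label{sec:ex}

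\emph{Isotropy.} Let $\psi(x)=w(x_1)P(x')$, where $w$ and $P>0$ are real Schwartz functions with spectra in $\{1\le|\xi_1|\le1+\epsilon\}$ and $\{|\xi'|\le\epsilon\}$. The spectrum of $\psi$ lies in an arbitrarily thin ring. For an image $u_1(x_1)u_2(x')$ with $0\le u_2\not\equiv0$, the sign of the output does not depend on $u_2$ at any scale.

\smallskip
\emph{The octave.} Let $d=3$, so that a channel has the form $w(r)/r$, with $w$ a superposition of the functions $\sin kr$, and $\Delta\psi=w''/r$. For $w=\sin r+\frac1{10}\sin2r$ the band is $[1,2]$, and
\[
\psi=\frac{\sin r}r\Big(1+\frac15\cos r\Big),\qquad -\Delta\psi=\frac{\sin r}r\Big(1+\frac45\cos r\Big).
\]
So the outputs of the images $\delta$ and $-\Delta\delta$ have the same sign at every scale.

\smallskip
\emph{Integrable channels.} Again let $d=3$. Let $E_0$ be the convolution of $(1+r^2)^{-2}$ with a nonzero, even, nonnegative Schwartz function with spectrum in $[-1,1]$, and put $E(r):=E_0(\epsilon r)$. Then $E>0$, and $|E^{(j)}|\le C\epsilon E$ for $j=1,2,3$ and $\epsilon\le1$. Set
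\[
B:=E-\tfrac12E'\sin2r,\qquad w:=B\sin r .
\]
Then $\psi=w/r$ is an integrable channel whose band is contained in $[1-\epsilon,3+\epsilon]$. Since $B'=(2E'\sin r-E''\cos r)\sin r$, we have
\[
w=(1+O(\epsilon))E\sin r,\qquad -w''=(1+O(\epsilon))E\sin r .
\]
For small $\epsilon$, the outputs of $\delta$ and $-\Delta\delta$ again have the same sign at every scale.

\end{document}
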